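\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{An Orlik-Raymond type theorem for torus manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $2n$-dimensional quasitoric manifold is obtained from $\C P^n$ by equivariant blow-ups and blow-downs along submanifolds of codimension four, with all intermediate manifolds quasitoric. More generally, a locally standard torus manifold is obtained from $\C P^n$ by such blow-ups and blow-downs if and only if every face of its orbit space is a disc. In dimension six, these are exactly the simply connected torus manifolds with vanishing odd degree cohomology. We also prove that every $n$-dimensional small cover is obtained from $\R P^n$ by equivariant real blow-ups and blow-downs.
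\end{abstract}

\section{Introduction}
\label{intro}

Let $T$ be the compact torus of dimension $n\ge 2$. A {\it torus manifold} is a closed, connected, orientable $2n$-manifold with an effective smooth $T$-action which has a fixed point \cite{HaMa}. Toric manifolds, i.e., non-singular complete toric varieties, are examples. So are the {\it quasitoric manifolds} of Davis-Januszkiewicz \cite{DaJa}, for which the action is locally standard and the orbit space is a simple polytope.

A quasitoric manifold is encoded by its polytope together with an integer vector on each facet. This encoding does not tell us how different manifolds are related, and the cohomology ring does not classify them either \cite{FGIL}. We study two questions:
(1) can all quasitoric manifolds of a given dimension be produced from one of them by a simple equivariant operation;
(2) if so, which torus manifolds does this operation produce?

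We first recall the known structure theorems in dimensions four and six.

\begin{theorem}[Orlik-Raymond \cite{OrRa}]
\label{OR}
Every simply connected $4$-dimensional torus manifold is $S^4$ or an equivariant connected sum of copies of $\C P^2$, $\overline{\C P}^2$ and Hirzebruch surfaces.
\end{theorem}

\begin{theorem}[Kuroki \cite{Ku}]
\label{Ku}
Every simply connected $6$-dimensional torus manifold with $H^{odd}=0$ is $S^6$ or an equivariant connected sum of quasitoric manifolds and $S^4$-bundles over $S^2$.
\end{theorem}

Theorem \ref{Ku} leaves the quasitoric summands unanalysed. Connected sums cannot reduce them to a short list, because for $n\ge3$ no quasitoric manifold over a flag polytope is a non-trivial equivariant connected sum at fixed points.

Theorem \ref{OR} can, however, be read in another way. Connected sum with $\C P^2$ or $\overline{\C P}^2$ is a blow-up, and one deduces easily that all the manifolds in Theorem \ref{OR} are related by blow-ups and blow-downs. For toric manifolds this holds in every dimension, by the solution of Oda's weak factorization conjecture due to Morelli \cite{Mo} and W{\l}odarczyk \cite{Wl} (also see \cite{AMR}). Their theorem compares two fans with the same support. The cones of a quasitoric manifold overlap and fold, so it does not apply directly.

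Our main theorem shows that this form of the Orlik-Raymond theorem holds in all dimensions. Here a {\it blow-up} is the complex blow-up along a component of an intersection of characteristic submanifolds, for any choice of orientations of their normal bundles (see Section \ref{sect2.2}).

\begin{theorem}
\label{main1}
Every $2n$-dimensional quasitoric manifold is obtained from $\C P^n$, up to equivariant diffeomorphism, by finitely many blow-ups and blow-downs along submanifolds of codimension four. All intermediate manifolds can be taken to be quasitoric.
\end{theorem}

The second question also has a complete answer.

\begin{theorem}
\label{main2}
A locally standard torus manifold is obtained from $\C P^n$ by blow-ups and blow-downs if and only if every face of its orbit space is a disc.
\end{theorem}

In dimension six this is precisely the class of Theorem \ref{Ku}, so a single manifold and a single operation generate that class.

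\begin{corollary}
\label{six}
A $6$-dimensional torus manifold is simply connected with $H^{odd}=0$ if and only if it is obtained from $\C P^3$ by blow-ups and blow-downs along invariant $2$-spheres.
\end{corollary}

Small covers are the real analogues of quasitoric manifolds. In dimension three, generating operations for them, or for subclasses of them, were found by Izmestiev \cite{Iz}, L\"u-Yu \cite{LuYu}, Kuroki \cite{Ku10} and Nishimura \cite{Ni}. We obtain a generating operation in every dimension.

\begin{theorem}
\label{main3}
Every $n$-dimensional small cover is obtained from $\R P^n$, up to equivariant homeomorphism, by equivariant real blow-ups and blow-downs along submanifolds of codimension two. All intermediate manifolds can be taken to be small covers.
\end{theorem}

Without group actions, the equivalence of closed manifolds under real blow-ups is due to Benedetti-Marin \cite{BeMa} in dimension three and to Mikhalkin \cite{Mi} in general.

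\begin{remark}
Blow-downs cannot be avoided. A quasitoric manifold over the dodecahedron is not a blow-up, since the dodecahedron has no triangular or quadrangular facet. We do not prove that all the blow-ups can be performed before all the blow-downs. That would be the analogue of Oda's strong factorization conjecture.
\end{remark}

The paper is organized as follows. Section \ref{sect2} translates the problem into one about labelled triangulations. In Section \ref{sect3} we allow singular labels, which correspond to orbifolds. The Morelli-W{\l}odarczyk theorem attaches to each singular labelling a well-defined blow-up class of regular ones. Section \ref{sect4} contains the key step: cancelling a fold does not change this class. The folds we use are the dipoles of crystallization theory \cite{FeGa} (also see \cite{IKN}), and the proof is by induction on the dimension. In Section \ref{sect5} we deduce that the class does not depend on the labelling at all. Section \ref{sect6} shows how to remain among polytopes, and Section \ref{sect7} completes the proofs.

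\section{Orbit spaces and blow-ups of torus manifolds}
\label{sect2}

We refer to \cite{BuPa}, \cite{MaPa} for the basic facts in this section. Put $N={\rm Hom}(S^1,T)\simeq\Z^n$.

\subsection{Orbit spaces}
\label{sect2.1}

Let $M$ be a locally standard torus manifold. Its orbit space $Q$ is a smooth manifold with faces. The preimage of a facet $F$ is a characteristic submanifold. It is fixed by a circle, which is given by a primitive vector $\lambda(F)\in N$, defined up to sign. The vectors of the facets through a vertex form a basis of $N$.

We call $M$ {\it cellular} if every face of $Q$, including $Q$, is diffeomorphic to a disc after smoothing the corners. This is the condition in Theorem \ref{main2}. Quasitoric manifolds will carry their standard smooth structure, for which $Q$ is diffeomorphic to a simple polytope. They are therefore cellular. Every simple polytope with vectors as above comes from a quasitoric manifold.

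If $M$ is cellular, let $K(M)$ be the complex with one $(k-1)$-simplex for each face of codimension $k$. Its vertices are labelled by $\lambda$. Its barycentric subdivision is also that of the decomposition of $\partial Q$ into discs, so $K(M)$ is a PL $(n-1)$-sphere.

\begin{theorem}[Davis \cite{Da}, Wiemeler \cite{Wi}]
\label{rigid}
Two cellular torus manifolds are equivariantly diffeomorphic if their complexes are isomorphic by a map which preserves the labels up to sign.
\end{theorem}

Indeed, these papers show that combinatorially equivalent orbit spaces with contractible faces and standard $4$-dimensional faces are diffeomorphic, and that such a diffeomorphism lifts to the manifolds.

\subsection{Blow-ups}
\label{sect2.2}

Let $F$ be a face of codimension $k\ge2$, contained in the facets $F_1,\dots,F_k$. The normal bundle of its preimage $M_F$ is a sum of $k$ orientable plane bundles. Choosing their orientations makes it a complex vector bundle. The {\it blow-up} $\widetilde M$ is obtained by replacing $M_F$ with the projectivization of this bundle. We call $M$ a {\it blow-down} of $\widetilde M$. We do not keep track of the orientations of $M$ and $\widetilde M$.

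The manifold $\widetilde M$ is again a locally standard torus manifold. Its orbit space is $Q$ truncated along $F$. The new facet is $F\times\Delta^{k-1}$, and its label is
\begin{equation}
\label{label}
\pm\lambda(F_1)\pm\dots\pm\lambda(F_k).
\end{equation}
Every choice of signs arises from a choice of orientations. In the cellular case, $K(\widetilde M)$ is the stellar subdivision of $K(M)$ at the simplex dual to $F$.

\begin{lemma}
\label{cellular}
The manifold $\widetilde M$ is cellular if and only if $M$ is cellular.
\end{lemma}

\begin{proof}
The faces of the truncated space are of two kinds. The first are the truncations of the faces $G\not\subset F$, and these are diffeomorphic to $G$ after smoothing corners. The second are the products $G\times\Delta'$, where $G\subset F$ and $\Delta'$ is a face of $\Delta^{k-1}$, possibly a vertex. The statement follows.
\end{proof}

\section{Labelled triangulations}
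\label{sect3}

\subsection{Simplicial cell complexes}
\label{sect3.1}

A {\it simplicial cell complex} is a finite regular CW complex whose closed cells are simplices. Two simplices may have the same vertices. If this never happens, it is a {\it simplicial complex}. We often write a face of a given simplex as its set of vertices.

The link $\lk\tau$ has one simplex $\xi$ for each simplex $\tau*\xi$ containing $\tau$. The closed star $\tau*\lk\tau$ need not be embedded. Suppose $\lk\tau=\partial\eta*L$, where $\eta$ is an abstract simplex. To {\it replace $\tau*\partial\eta*L$ by $\partial\tau*\eta*L$} means to delete the simplices containing $\tau$ and to attach new simplices $\eta*\xi$, for $\xi\in\partial\tau*L$, along the given map of $\partial\tau*\partial\eta*L$. The simplex $\eta$ is new, even if an old simplex has the same vertices. If $\eta$ is a vertex, then $\partial\eta=\{\emptyset\}$, and this is the {\it stellar subdivision} at $\tau$.

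The {\it derived subdivision relative to} a subcomplex $J$ is obtained by subdividing all simplices outside $J$, each one before its faces. It is a simplicial complex if $J$ is one.

We use the following classical facts; see \cite{Li} for (1) and (2), and \cite{BrMa} for (3). A sphere is {\it polytopal} if it is isomorphic to the boundary of a simplicial polytope.

\begin{theorem}
\label{PL}
\begin{enumerate}
\item In a PL sphere, the closure of the complement of a PL ball of the same dimension is a PL ball.
\item PL homeomorphic simplicial complexes are related by stellar subdivisions and their inverses. A simplicial PL ball is related to the cone over its boundary by such moves at interior simplices.
\item Polytopal spheres are shellable.
\end{enumerate}
\end{theorem}

A subdivision is {\it projective} if there is a continuous function which is convex on each old cell and whose domains of linearity there are the new cells. Stellar subdivisions are projective, and so are compositions of projective subdivisions. A projective simplicial subdivision of a polytopal sphere is polytopal. To see this, extend the function homogeneously and add a large multiple of the gauge of the polytope.

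The next lemma is a relative form of \cite{AdIz}, proved by the usual argument for the toric Chow lemma.

\begin{lemma}
\label{polytopal}
Let $K$ be a simplicial complex which is a PL sphere, and let $v$ be a vertex. Then $K$ becomes polytopal after finitely many stellar subdivisions at edges not containing $v$.
\end{lemma}

\begin{proof}
The simplices not containing $v$ form a PL ball $B$. Choose a PL homeomorphism $h$ from $B$ to a simplex $\Delta$.

Given a function which is linear on simplices, we may subdivide each edge on which it changes sign at its zero. Afterwards it changes sign on no simplex. Doing this for finitely many functions, we obtain a subdivision $B_1$ on whose simplices $h$ is linear. Regard $B_1$ as a triangulation of $\Delta$.

Let $\ell_1,\dots,\ell_r$ be affine functions defining the hyperplanes spanned by the codimension-one simplices of $B_1$. Subdivide edges again to obtain $B_2$, on whose simplices no $\ell_j$ changes sign. Let $g$ exhibit $B_2$ as a projective subdivision of $B_1$. Each region of the hyperplane arrangement lies in a simplex of $B_1$ and is a union of simplices of $B_2$. Hence, for large $C$, the function $g+C\sum_j|\ell_j|$ exhibits $B_2$ as a projective subdivision of $\Delta$. Extending it linearly towards $v$, we see that $B_2\cup v*\partial B_2$ is a projective subdivision of $\partial(v*\Delta)$.
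\end{proof}

\subsection{Labels and blow-ups}
\label{sect3.2}

From now on, a {\it triangulation} is an $(n-1)$-dimensional simplicial cell complex which is either a closed PL manifold, or a PL ball whose boundary is the boundary complex of an $(n-1)$-simplex. The second case is needed for the induction. A simplex is {\it interior} if it does not lie in the boundary. Links of interior simplices are PL spheres.

\begin{definition}
A {\it labelling} assigns a primitive vector $\lambda(v)\in N$ to each vertex, so that the labels of each simplex are linearly independent. In the case of a ball, we require that the $n$ boundary labels form a basis of $N$.

The {\it multiplicity} $\mult(\tau)$ is the index of the lattice spanned by the labels of $\tau$ in its saturation. A labelled triangulation is {\it regular} if all multiplicities are $1$.
\end{definition}

A {\it blow-up} of a regular triangulation is the stellar subdivision at an interior simplex $\tau$ with at least two vertices, where the new vertex has a label $\sum_{u\in\tau}\pm\lambda(u)$. It is again regular. The blow-up is {\it plain} if all signs are $+$. Two regular triangulations are {\it equivalent} if they are related by blow-ups, their inverses, sign changes of labels, and label-preserving isomorphisms.

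The combinatorial core of this paper is the following theorem.

\begin{theorem}
\label{comb}
\begin{enumerate}
\item Two regular closed triangulations are equivalent if they are PL homeomorphic.
\item A regular ball is equivalent to the single simplex with the same labelled boundary.
\end{enumerate}
\end{theorem}

We will use the following composite move.

\begin{lemma}
\label{flip}
Let $K$ be regular, and let $\tau$ be an interior simplex with $\lk\tau=\partial\eta*L$. If $\eta$ is a vertex, prescribe a label for it. Suppose that
\[
\sum_{u\in\tau}\pm\lambda(u)=\sum_{u\in\eta}\pm\lambda(u)
\]
for some signs. Then replacing $\tau*\partial\eta*L$ by $\partial\tau*\eta*L$ gives an equivalent regular triangulation. We call this the {\rm flip} at $\tau$.
\end{lemma}

\begin{proof}
By the relation, the labels of each new $(n-1)$-simplex span $N$. Blowing up $\tau$ in the old complex, or $\eta$ in the new one, gives $z*\partial\tau*\partial\eta*L$, where $\lambda(z)$ is the common value of the two sums. If $\tau$ or $\eta$ is a vertex, the corresponding blow-up is omitted.
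\end{proof}

\subsection{Resolutions}
\label{sect3.3}

Let $K$ be a labelled triangulation, not necessarily regular. Attach to each simplex the cone spanned by its labels, and glue these cones according to $K$. A {\it star subdivision} is a stellar subdivision at an interior simplex, with the new label in the relative interior of its cone. Plain blow-ups are examples. A {\it resolution} of $K$ is a regular triangulation obtained from $K$ by star subdivisions.

Resolutions exist. If an $(n-1)$-simplex $\sigma$ has $\mult(\sigma)>1$, there are a face $F\subset\sigma$ and a primitive vector
\begin{equation}
\label{box}
y=\sum_{u\in F}c_u\lambda(u)\in N,\qquad 0<c_u<1.
\end{equation}
Then $\mult(F)>1$, so $F$ is interior and has at least two vertices. The star subdivision at $y$ replaces each $(n-1)$-simplex containing $F$ by simplices of smaller multiplicity. Iterating gives a resolution, and only simplices of multiplicity $>1$ are used as centres.

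We need weak factorization for fans in the following form.

\begin{theorem}[Morelli, W{\l}odarczyk]
\label{MW}
Let $\Sigma$ be a regular fan, and let $\Sigma'$ be a regular projective subdivision of $\Sigma$. Then there is a sequence $\Sigma=\Sigma_0,\dots,\Sigma_m=\Sigma'$ of regular projective subdivisions of $\Sigma$ with the following properties.
\begin{enumerate}
\item Of any two consecutive fans, one is the star subdivision of the other at the sum of the generators of a cone.
\item Every $\Sigma_i$ contains all cones common to $\Sigma$ and $\Sigma'$.
\end{enumerate}
\end{theorem}

The factorization is due to \cite{Mo}, \cite{Wl}, \cite{AMR}. For projectivity and (2), see the functorial, hence torus-equivariant, factorization in \cite[Theorem 0.3.1]{AKMW} and \cite{AbTe}.

\begin{lemma}
\label{compare}
Let $K_1$ and $K_2$ be resolutions of $K$ which are simplicial complexes. Then they are connected by plain blow-ups and their inverses, through simplicial complexes each of which is a projective subdivision of $K_1$ or of $K_2$.
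\end{lemma}

\begin{proof}
Let $V_i$ be the vertex set of $K_i$. The cone complex of $K_i$ is the fan $\Sigma_i$ in $\Z^{V_i}$ formed by the coordinate cones of its simplices. Since $K_i$ is regular, the linear map $e_v\mapsto\lambda(v)$ identifies the lattice of each of these cones with a direct summand of $N$. So regular subdivisions of $\Sigma_i$ give regular labelled complexes.

Both $K_1$ and $K_2$ are projective subdivisions of the cone complex of $K$. Their common refinement, formed in each cone of $K$, is therefore a projective subdivision of both $\Sigma_1$ and $\Sigma_2$. It contains the boundary cones. It has a regular projective subdivision $K_3$ which keeps all its regular cones \cite[Theorem 11.1.9]{CLS}. Apply Theorem \ref{MW} to $K_3$ over $\Sigma_1$, and to $K_3$ over $\Sigma_2$. By (2), the boundary is never subdivided.
\end{proof}

Any resolution becomes a simplicial complex after the derived subdivision relative to the boundary, performed by plain blow-ups. Hence all resolutions of $K$ are equivalent. We write $[K]$ for their equivalence class. By definition:
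\begin{equation}
\label{star}
\text{$[K]$ is unchanged by star subdivisions, and is the class of $K$ itself if $K$ is regular.}
\end{equation}

\section{Cancellation of dipoles}
\label{sect4}

We prove Theorem \ref{comb} by induction on $n$. In this section and the next, we assume Theorem \ref{comb} (2) for lattices of rank $d$ with $2\le d<n$.

\begin{definition}
Let $K$ be a labelled triangulation, and let $\sigma$, $\sigma'$ be $(n-1)$-simplices with the same labels. For a face $\rho$ of $\sigma$, write $\rho'$ for the face of $\sigma'$ with the same labels. We call $(\sigma,\sigma')$ a {\it dipole} if $\sigma=A*B$ for non-empty faces $A$, $B$ such that
\begin{enumerate}
\item $\rho=\rho'$ if and only if $\rho$ does not contain $B$;
\item $B'$ is interior.
\end{enumerate}
\end{definition}

The link of $A$ contains the sphere $B\cup B'$ and has the same dimension, so it equals this sphere. To {\it cancel} the dipole is to identify each $\rho$ with $\rho'$ and to delete the simplices containing $A$. Equivalently, after the identification we keep only the faces of the $(n-1)$-simplices other than $\sigma$ and $\sigma'$. The result $K^-$ is a labelled simplicial cell complex which contains the boundary of $K$ unchanged.

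The simplices which are not faces of $\sigma$ or $\sigma'$ survive in $K^-$ with the same links. Therefore:
\begin{equation}
\label{commute}
\text{cancellation commutes with stellar subdivision at any simplex outside $\sigma\cup\sigma'$.}
\end{equation}

\begin{proposition}
\label{dipole}
The complex $K^-$ is a triangulation, and $[K^-]=[K]$.
\end{proposition}

\subsection{The regular case}
\label{sect4.1}

This is the step which uses the freedom of signs in \eqref{label}.

\begin{lemma}
\label{regular-dipole}
Proposition \ref{dipole} holds if $K$ is regular.
\end{lemma}

\begin{proof}
Let $N_B\subset N$ be the summand spanned by the labels of $B$, and put $b=\sum_{v\in B}\lambda(v)$. Let $d<n$ be the number of vertices of $A$. The link of $B'$ is a PL $(d-1)$-sphere, regularly labelled in $N/N_B$, and $A$ is one of its top simplices. The other top simplices form a ball $H$ with boundary $\partial A$, by Theorem \ref{PL} (1). If $d=1$, then $H$ is a single vertex, which we regard as interior.

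We first show that moves on $H$ can be imitated by moves on $K$ whose centres lie outside $\sigma\cup\sigma'$.

(a) {\it The label of an interior vertex $w$ of $H$ can be changed by any element of $N_B$.} Blow up $B'*w$. In the link of $B'$, this only replaces $w$ by the new vertex $w_1$, whose label we take congruent to $\lambda(w)$ modulo $N_B$. The vertex $w_1$ is not in $\sigma\cup\sigma'$, and it occurs only once in the link of $B'$. For $v\in B'$, blow up the edge $vw_1$. This replaces $w_1$ in the link by a new vertex with the same two properties and with label $\lambda(w_1)\pm\lambda(v)$. Repeating this step gives any label in $\lambda(w)+N_B$.

(b) {\it A blow-up of $H$ at an interior simplex $\eta$} is induced by a blow-up of $K$ at $B'*\eta$.

(c) {\it A blow-down of $H$ can be induced as well.} Suppose that it replaces $w*\partial\eta*L$ by $\eta*L$. Then $\lambda(w)\equiv\sum_{u\in\eta}\pm\lambda(u)$ modulo $N_B$. By (a), we may assume that
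\[
\lambda(w)+b=\sum_{u\in\eta}\pm\lambda(u)\quad\text{in } N.
\]
The link of $B'*w$ in $K$ is $\partial\eta*L$. The flip at $B'*w$ produces $\partial(B'*w)*\eta*L$, so it changes the link of $B'$ as required. The two centres of this flip, $B'*w$ and the new simplex $\eta$, are outside $\sigma\cup\sigma'$.

By \eqref{commute}, all these moves can be made simultaneously in $K$ and $K^-$. By the induction hypothesis, we may thus assume that $H$ is a single simplex $A''$ with $\partial A''=\partial A$. If $d=1$, we use (a) and a sign change to arrange $\lambda(A'')=\lambda(A)$. Now $K$ contains the three simplices
\begin{equation}
\label{three}
A*B,\qquad A*B',\qquad A''*B',
\end{equation}
and in $K^-$ they are replaced by the single simplex $A''*B$.

We pass from $K^-$ to $K$ in four moves. Put $a=\sum_{u\in A}\lambda(u)$.
\begin{enumerate}
\item Blow up $A''*B$, with a new vertex $y$ labelled $a+b$.
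\item The link of $y*A''$ is $\partial B$, and $\lambda(y)-a=b$. Flip at $y*A''$, and call the new simplex $B'$. This produces $A''*B'\cup y*\partial A*B'$.
\item The link of $y*B$ is $\partial A$, and $\lambda(y)-b=a$. Flip at $y*B$, and call the new simplex $A$. This produces $A*B\cup y*A*\partial B$.
\item The link of $y$ is now $\partial A*B'\cup A*\partial B=\partial(A*B')$, and $\lambda(y)=a+b$. Blow down $y$ to $A*B'$.
\end{enumerate}
The result is \eqref{three}. So $K^-$ is related to $K$ by blow-ups and their inverses. In particular, it is a triangulation.
\end{proof}

\subsection{The general case}
\label{sect4.2}

Dipoles will occur in families of the following kind.

\begin{lemma}
\label{mirror}
Let $E,E'\subset K$ be unions of $(n-1)$-simplices, with a label-preserving isomorphism $E\to E'$ which is the identity on $E_0=E\cap E'$. Assume that the simplices of $E'$ outside $E_0$ are interior. Assume also that the $(n-1)$-simplices of $E$ can be ordered as $\tau_1,\dots,\tau_m$ so that the faces of $\tau_i$ outside $E_0\cup\tau_1\cup\dots\cup\tau_{i-1}$ are exactly those containing a face $B_i$, where $\emptyset\ne B_i\ne\tau_i$.

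Then the pairs $(\tau_1,\tau_1'),\dots,(\tau_m,\tau_m')$ can be cancelled as dipoles in this order. The result is obtained by identifying $E$ with $E'$ and keeping the faces of the $(n-1)$-simplices outside $E\cup E'$.
\end{lemma}

\begin{proof}
After $i-1$ cancellations, a face of $\tau_i$ coincides with its copy exactly when it lies in $E_0\cup\tau_1\cup\dots\cup\tau_{i-1}$. The face $B_i'$ has not been identified with anything, so it is still interior. Hence $(\tau_i,\tau_i')$ is a dipole.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dipole}]
We use induction on $\mult(\sigma)$. Suppose $\mult(\sigma)=1$. Resolve $K$ using only centres of multiplicity $>1$. These lie outside $\sigma\cup\sigma'$, so the same subdivisions resolve $K^-$, by \eqref{commute}. Now apply Lemma \ref{regular-dipole}.

Suppose $\mult(\sigma)>1$, and choose $F\subset\sigma$ and $y$ as in \eqref{box}. Subdivide $K$ at $F$, and also at $F'$ if $F'\ne F$, with new label $y$. Let $E$ and $E'$ be the resulting subdivisions of $\sigma$ and $\sigma'$. We denote the new vertex of $E$ by $y$ as well. A simplex of $E$ lies in $E_0=E\cap E'$ if and only if the smallest face of $\sigma$ containing it does not contain $B$.

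List the vertices of $F$ as $u_1,\dots,u_m$, with those in $B$ first. The top simplices of $E$ are $\tau_i=(\sigma\setminus u_i)\cup y$. A face of $\tau_i$ lies in $\tau_j$ if and only if it omits $u_j$. So the hypothesis of Lemma \ref{mirror} holds with
\[
B_i=\begin{cases}
(B\setminus F)\cup\{u_1,\dots,u_{i-1}\}\cup\{y\} & \text{if } u_i\in B,\\
(B\setminus F)\cup\{u_1,\dots,u_{i-1}\} & \text{if } u_i\in A.
\end{cases}
\]
In the first case $B_i$ contains $y$ and misses $A$. In the second it contains $B$ and misses $y$. Thus $\emptyset\ne B_i\ne\tau_i$.

We have $\mult(\tau_i)<\mult(\sigma)$. By induction, each of these $m$ cancellations gives a triangulation and preserves the class. The final result is $K^-$ if $F$ contains $A$, and otherwise it is the star subdivision of $K^-$ at $F$. The proposition follows from \eqref{star}.
\end{proof}

\section{Changing the labels}
\label{sect5}

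Fix a non-zero linear function $f:N\to\Z$. We call a labelling {\it positive} if $f>0$ on all labels. Star subdivisions preserve positivity.

\subsection{Bistellar moves}
\label{sect5.1}

Let $K$ be positively labelled, and let $U$ be an interior simplex with $\lk U=\partial W$. Then $S=U\sqcup W$ has $n+1$ vertices. If $W$ is a single vertex, we prescribe a positive label for it. Let $K'$ be obtained by replacing $U*\partial W$ by $\partial U*W$.

\begin{lemma}
\label{bistellar}
If every $n$ of the labels of $S$ are linearly independent, then $[K']=[K]$.
\end{lemma}

\begin{proof}
Write $F_s=S\setminus s$. The move replaces the simplices $F_w$, $w\in W$, by the simplices $F_u$, $u\in U$.

We first assume that $W=\{b\}$. Then $K'$ is the stellar subdivision of $F_b$, but $\lambda(b)$ need not lie in the cone of $F_b$. The labels of $S$ satisfy a linear relation, and no coefficient of it is zero. By positivity, it has the form
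\[
\sum_{p\in P}c_p\lambda(p)=\sum_{r\in R}c_r\lambda(r),\qquad c_s>0,
\]
where $S=P\sqcup R$ and both parts are non-empty. We may assume $b\in R$.

In $K'$ the simplex $R$ is interior and has link $\partial P$. Let $K''$ be obtained by replacing $R*\partial P$ by $\partial R*P$. Denote the new top simplices by $F_r''$, $r\in R$. The complexes $K'$ and $K''$ have a common star subdivision, at the ray of the vector displayed above. So $[K'']=[K']$.

Write $R=\{b,r_1,\dots,r_m\}$. In $K''$, put $E=\bigcup_iF_{r_i}$ and $E'=\bigcup_iF''_{r_i}$. A face of $E$ coincides with its copy exactly when it does not contain $P$. Lemma \ref{mirror} applies with
\[
B_i=P\cup\{r_1,\dots,r_{i-1}\},
\]
which is a proper face of $F_{r_i}$ because it omits $b$. After the cancellations, only $F_b''$ remains in place of $F_b$, so we obtain $K$. By Proposition \ref{dipole}, $[K]=[K'']=[K']$.

Now let $W=\{b,w_1,\dots,w_m\}$ with $m\ge1$. Subdivide the simplex $F_b$ of $K$ with a new vertex labelled $\lambda(b)$. By the first case, this preserves the class. It creates copies $F_s'$ of $F_s$ for all $s\ne b$. Put $E=\bigcup_iF_{w_i}$ and $E'=\bigcup_iF_{w_i}'$. A face of $E$ coincides with its copy exactly when it omits $b$. Lemma \ref{mirror} applies with
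\[
B_i=\{b,w_1,\dots,w_{i-1}\},
\]
which is a proper face of $F_{w_i}$ because it misses $U$. After the cancellations, the simplices $F_u'$, $u\in U$, remain in place of $U*\partial W$. So we obtain $K'$, and Proposition \ref{dipole} finishes the proof.
\end{proof}

\subsection{Moving one label}
\label{sect5.2}

\begin{lemma}
\label{relabel}
Two positive labellings of a triangulation $K$ which differ only at one interior vertex $v$ have the same class.
\end{lemma}

\begin{proof}
It is enough to change a given label $a$ of $v$ into a positive label $a'$ which avoids finitely many hyperplanes, possibly depending on $a$. Indeed, two given labels can then be changed into the same $a'$.

First assume that $\lk v$ is a shellable simplicial complex, with shelling $\tau_1,\dots,\tau_m$. Let $\rho_j$ be the set of those $u\in\tau_j$ for which $\tau_j\setminus u$ lies in an earlier facet. Introduce a vertex $v'$ with label $a'$, and put $D_j=\tau_1\cup\dots\cup\tau_j$. For $0\le j\le m$, let $K_j$ be obtained by replacing $v*\lk v$ by
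\[
v'*D_j\ \cup\ vv'*\partial D_j\ \cup\ v*(\tau_{j+1}\cup\dots\cup\tau_m).
\]
Then $K_0=K$, and $K_m$ is $K$ with the label $a'$ at $v$. The passage from $K_{j-1}$ to $K_j$ is the bistellar move with
\[
U=\{v\}\cup(\tau_j\setminus\rho_j),\qquad W=\{v'\}\cup\rho_j .
\]
The labels of $v*\tau_j$ are independent. So, for generic $a'$, any $n$ of the labels of $U\cup W$ are independent, and Lemma \ref{bistellar} applies.

In general, write $\lk v=\Lambda*L$, where $\Lambda$ is a shellable simplicial sphere and $L$ is a PL sphere. We allow $\Lambda=\{\emptyset\}$, so this is always possible. By Lemma \ref{polytopal} and Theorem \ref{PL} (3), finitely many stellar subdivisions make $L$ a shellable simplicial complex. We use induction on $\dim L$ and, for fixed dimension, on the number of subdivisions needed. If none is needed, then $\lk v$ is shellable and we are done.

Otherwise, let the first subdivision be at $\eta$, and call its result $L_1$. Perform the star subdivision of $K$ at $v*\eta$, with a new vertex $y$ on the ray of $a+\sum_{u\in\eta}\lambda(u)$. In the new complex,
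\[
\lk v=\Lambda*L_1,\qquad \lk y=\bigl(\partial(v*\eta)*\Lambda\bigr)*\lk_L\eta .
\]
The join in parentheses is shellable, and $\dim\lk_L\eta<\dim L$. So the induction hypothesis applies to both $v$ and $y$. Change the label of $v$ to a generic $a'$. Then change the label of $y$ to the primitive vector on the ray of $a'+\sum_{u\in\eta}\lambda(u)$. The result is a star subdivision of $K$ with the label $a'$ at $v$. By \eqref{star}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
Choose $f$ which is non-zero on all labels of the triangulations to be compared. After sign changes, their labellings are positive. Keep the boundary labels fixed.

Every triangulation $K$ with this boundary has a positive labelling $\mu$. To construct it, choose the interior labels one after another, each outside all proper subspaces spanned by the boundary labels and the labels already chosen.

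Given two positive labellings $\lambda$ and $\lambda'$ of $K$, include their values among the vectors already chosen. Then we can pass from $\lambda$ to $\mu$, and from $\lambda'$ to $\mu$, by changing one vertex at a time through labellings. By Lemma \ref{relabel}, the class $[K]$ is therefore the same for all positive labellings.

A stellar subdivision at an interior simplex can be realized as a star subdivision, so it preserves this class by \eqref{star}. In particular, we may pass to the derived subdivision relative to the boundary, which is a simplicial complex. Theorem \ref{PL} (2) now shows that PL homeomorphic closed triangulations have the same class. It also shows that a ball has the same class as the cone over its boundary, hence as the single simplex. For regular triangulations, this is equivalence. The induction is complete.
\end{proof}

\section{Factorization through polytopes}
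\label{sect6}

The sequences constructed above pass through complexes which need not be simplicial. We now remove this defect.

\begin{proposition}
\label{through}
Any two regular polytopal $(n-1)$-spheres are connected by blow-ups at edges, their inverses, sign changes and label-preserving isomorphisms, through regular polytopal spheres.
\end{proposition}

\begin{proof}
By Theorem \ref{comb}, the two spheres are connected by a sequence of regular spheres. Inserting sign changes, we can always assume that the blow-ups in such a sequence are plain. We improve the sequence in three steps.

{\it Step 1: simplicial complexes.} Let $K^\flat$ denote the derived subdivision of $K$, performed by plain blow-ups. The two ends of the sequence are connected to their derived subdivisions through simplicial complexes. So it suffices to do the same for $K^\flat$ and $K_1^\flat$, where $K$ and $K_1$ are consecutive terms. If $K_1$ is a plain blow-up of $K$, this follows from Lemma \ref{compare}.

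Suppose that $K_1$ differs from $K$ by the sign of one label. Every choice of signs in the blow-ups which make up the derived subdivision gives a regular labelling of the same complex. We can pass from $K^\flat$ to $K_1^\flat$ by one sign change and by changing these choices for one simplex $\tau$ at a time. Two labellings which differ only in the choice for $\tau$ are both iterated blow-ups of the derived subdivision of $K$ relative to the closed simplex $\tau$. The latter is a simplicial complex, and so are its blow-ups.

{\it Step 2: polytopes.} Now all terms are simplicial complexes. A {\it model} of $K$ is a polytopal sphere obtained from $K$ by plain blow-ups. Models exist by Lemma \ref{polytopal}, and each end of the sequence is a model of itself. By Lemma \ref{compare}, two models of $K$ are connected through projective subdivisions of polytopal spheres, and these are polytopal.

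It remains to compare consecutive terms $K$ and $K_1$. If $K_1$ is a plain blow-up of $K$, then a model of $K_1$ is a model of $K$. Suppose that they differ by the sign of $\lambda(v)$. By Lemma \ref{polytopal}, there is a model of $K$ whose construction uses only edges not containing $v$. The same blow-ups give a model of $K_1$, and the two models differ only by the sign of $\lambda(v)$.

{\it Step 3: edges.} Write $s_\tau$ for the plain blow-up at $\tau$. Suppose that $\tau$ has at least three vertices. Let $e\subset\tau$ be an edge, and let $y$ be the new vertex of $s_e$. Then
\begin{equation}
\label{edges}
s_es_\tau K=s_{\tau'}s_eK,\qquad \tau'=(\tau\setminus e)\cup y,
\end{equation}
as labelled complexes. The simplex $\tau'$ has fewer vertices than $\tau$. By induction, $s_\tau K$ is connected to $K$ by blow-ups at edges and their inverses, through iterated blow-ups of $K$. These are polytopal if $K$ is.
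\end{proof}

\section{Proof of the main theorems}
\label{sect7}

Theorems \ref{main1} and \ref{main2} are contained in the following statement.

\begin{theorem}
\label{main}
Let $M$ be a $2n$-dimensional locally standard torus manifold. Give $\C P^n$ any effective linear $T$-action. The following conditions are equivalent:
\begin{enumerate}
\item $M$ is cellular;
\item $M$ is obtained from $\C P^n$ by blow-ups and blow-downs;
\item there is a sequence $\C P^n=M_0,M_1,\dots,M_m=M$ such that, of any two consecutive terms, one is equivariantly diffeomorphic to a blow-up of the other along a submanifold of codimension four.
\end{enumerate}
If $M$ is quasitoric, all $M_i$ can be chosen quasitoric.
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{cellular}.

Let $M$ be quasitoric. Apply Proposition \ref{through} to $K(\C P^n)$ and $K(M)$. Each sphere in the resulting sequence is the complex of a quasitoric manifold, and sign changes do not alter the manifold. By Section \ref{sect2.2}, a blow-up at an edge is the complex of a blow-up along a submanifold of codimension four. By Theorem \ref{rigid}, this blow-up is equivariantly diffeomorphic to the quasitoric manifold with the same complex. This proves (3) for $M$, and also the last assertion.

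Let $M$ be cellular. The derived subdivision and Lemma \ref{polytopal} give an iterated blow-up of $M$ whose complex is polytopal. By Lemma \ref{cellular} and Theorem \ref{rigid}, this blow-up is quasitoric. By \eqref{edges} and Theorem \ref{rigid}, each blow-up used here can be replaced by blow-ups and blow-downs in codimension four. Hence (1) implies (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{six}]
By \cite{MaPa}, a torus manifold has $H^{odd}=0$ if and only if it is locally standard and all faces of its orbit space are acyclic. Suppose that $M$ is $6$-dimensional and simply connected with $H^{odd}(M)=0$. The proper faces of $M/T$ are acyclic of dimension at most two, so they are discs. The orbit space is simply connected, so it is a disc by the Poincar\'e conjecture. Thus $M$ is cellular. The centres in Theorem \ref{main} (3) lie over edges of orbit spaces, so they are $2$-spheres.

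Conversely, a manifold obtained from $\C P^3$ by blow-ups and blow-downs is cellular, so $H^{odd}=0$. It is simply connected, because blow-ups preserve the fundamental group.
\end{proof}

We finally turn to small covers. Up to equivariant homeomorphism, an $n$-dimensional small cover is given by a polytopal $(n-1)$-sphere with labels in $N/2N$ which form a basis on each top simplex \cite{DaJa}. The real blow-up along the submanifold corresponding to a simplex $\tau$ is given by the stellar subdivision at $\tau$, with the sum of the labels of $\tau$ as the new label.

\begin{lemma}
\label{lift}
Every small cover has an iterated blow-up whose labelling is the reduction modulo $2$ of a regular labelling in $N$.
\end{lemma}

\begin{proof}
Lift the labels to primitive vectors of $N$. All multiplicities are then odd. If one of them exceeds $1$, choose $F$ and $y=\sum_{u\in F}c_u\lambda(u)$ as in \eqref{box}. The $c_u$ have odd denominators. Replace $c_u$ by $c_u-1$ whenever its numerator is even. The resulting vector still lies in $N$. It is congruent to $\sum_{u\in F}\lambda(u)$ modulo $2$, and its coefficients have absolute value less than $1$.

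Subdivide at $F$, and use this vector, divided by an odd integer to make it primitive, as the new label. Modulo $2$ this is a blow-up. It replaces each top simplex containing $F$ by simplices of smaller odd multiplicity. After finitely many steps the labelling is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{lift} and the reduction of \eqref{edges} modulo $2$, we may assume that the labelling lifts to a regular one. Apply Proposition \ref{through} to this lift and to $K(\C P^n)$, and reduce all labels modulo $2$. The resulting sequence consists of small covers, ends at $\R P^n$, and uses only centres of codimension two.
\end{proof}

\end{document}
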